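\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title[Geography of fibrations with one singular fibre]{The geography of semistable fibrations over an elliptic curve with one singular fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit points of the Chern slopes $K^2/c_2$ of semistable fibrations over elliptic curves with exactly one singular fibre. They fill the interval $[1/2,3]$, which is everything the general inequalities allow. We also prove that every surface over $\Qb$ that is not of general type is dominated by a fibration over an elliptic curve with one singular fibre.
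\end{abstract}

\maketitle

\section{Introduction}

A family of curves of genus $g\geq 2$ with varying moduli over an elliptic curve must degenerate somewhere (\cite{Pa}, \cite[Th\'eor\`eme 4]{Sz}). Par\v sin stated that it must do so at least twice. Castorena, Mendes Lopes and Pirola \cite{CMP} showed that once is enough, even for semistable fibrations. Catanese, Corvaja and Zannier \cite{CCZ} then found an example whose only singular fibre is irreducible with four nodes.

It is natural to ask next which surfaces carry such a fibration. The examples of \cite{CMP} are products of curves, so their Chern slope $K^2/c_2$ is $2$. The condition is very rigid: it forces all the $c_2$ critical points to have the same image, and for a given base, critical value and genus it has finitely many solutions. Our main result is that, asymptotically, it nevertheless puts no restriction on the slope.

For an elliptic curve $E$, let $\cR(E)$ be the set of the numbers $K_X^2/c_2(X)$, where $X\to E$ is a semistable fibration with exactly one singular fibre. Let $\omega=e^{2\pi i/3}$ and $E_0=\mathbb C/\ZZ[\omega]$.

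\begin{theorem}\label{main}
The set of limit points of $\bigcup_E\cR(E)$ is exactly $[1/2,3]$. More precisely:
\begin{enumerate}[i)]
\item for every $E$, the set $\cR(E)$ contains all rational numbers in $[1/2,2]$;
\item the closure of $\cR(E_0)$ contains $[1/2,3]$.
\end{enumerate}
\end{theorem}

Equivalently, the limit values of $K^2/\chi$ fill $[4,9]$. In particular these surfaces can have positive signature, and their slopes come arbitrarily close to the Bogomolov--Miyaoka--Yau bound. Coverings of the same kind give a statement in the spirit of Belyi's theorem, which applies for instance to every K3 surface over a number field.

\begin{theorem}\label{dom}
Let $S$ be a smooth projective surface defined over $\Qb$ and not of general type. Then there are a non-isotrivial fibration $X\to E_0$ with exactly one singular fibre and a dominant rational map $X\dashrightarrow S$. Moreover, $S$ is dominated by a non-isotrivial semistable fibration, over some curve, with at most one singular fibre.
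\end{theorem}

Theorem \ref{main} is the analogue, for one singular fibre, of the density theorems of Sommese \cite{So} for surfaces of general type and of Roulleau and Urz\'ua \cite{RU} for simply connected ones. As in \cite{CMP}, our fibrations come from the group law. The idea of approaching slope $3$ by coverings of $E_0\times E_0$ branched along elliptic curves is due to Hirzebruch \cite{Hi}. Sommese varies the slope by a base change ramified along smooth fibres of an auxiliary fibration, which here would in general create new singular fibres. We use instead three auxiliary pencils, and ramify along their special fibres on an adjustable proportion of the sheets. A free action of $\ZZ/3$, permuting the pencils, then identifies the three singular fibres that appear.

Section 2 computes the invariants of the coverings we need, and Sections 3 and 4 prove the two theorems. Remark \ref{open} lists what is left open.

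\smallskip

\noindent{\bf Notations and conventions.} The ground field is $\mathbb C$. A fibration is a morphism from a smooth projective surface onto a smooth curve, with connected fibres of genus $g\geq2$. It is semistable if its fibres are reduced, nodal and contain no $(-1)$-curve. An elliptic curve in an abelian surface need not contain the origin; two distinct ones always meet transversally. Permutations act on the left.

\section{Generalities on slopes and on coverings of abelian surfaces}

For a fibration over an elliptic curve with reduced nodal fibres, $c_2$ is the total number of nodes. The following bounds are standard.

\begin{proposition}\label{bounds}
If $X\to E$ is a semistable fibration of genus $g$ with exactly one singular fibre, then
$$\frac{g-1}{2g+1}\leq \frac{K_X^2}{c_2(X)}\leq 3 .$$
Every limit point of $\bigcup_E\cR(E)$ lies in $[1/2,3]$.
\end{proposition}

\begin{proof}
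The slope inequality (\cite{CH}, \cite{X}) reads $K_X^2\geq(4-4/g)\chi(\mathcal O_X)$. Together with $12\chi=K^2+c_2$ it gives the lower bound. So the nef divisor $K_X=K_{X|E}$ has positive square, $X$ is of general type, and the upper bound is \cite{Mi}. By \cite{Ta} we have $K_X^2<2g-2$, and $c_2\leq 5K_X^2$ by the lower bound. Hence each $g$ contributes finitely many slopes, and $g\to\infty$ along any sequence of distinct slopes.
\end{proof}

In the rest of this section, $A$ is an abelian surface and $\phi:A\to E$ is a surjective homomorphism with connected fibres. Further, $D=\bigcup D_i$ is a finite union of elliptic curves in $A$, none of them contained in a fibre of $\phi$. Set
$$\Pi=\ker\big(\pi_1(A-D)\to\pi_1(A)\big).$$
This group contains the small loops around the $D_i$. It does not change if $(A,D)$ is pulled back by an isogeny.

\begin{lemma}\label{conn}
Let $X$ be a smooth connected projective surface, and let $X\to A$ be a surjective morphism, finite over $A-\Sing D$ and \'etale over $A-D$. Let $\phi_X:X\to E$ be the induced map.
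\begin{enumerate}[i)]
\item The map $\phi_X$ is smooth over $E-\phi(\Sing D)$.
\item If $\pi_1(X)\to\pi_1(A)$ is onto, then $\phi_X$ has connected fibres. This happens if $\Pi$ acts transitively on the sheets of $X\to A$.
\item If in addition $X\to A$ is ramified along some $D_i$, then the fibres have genus at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $D_i$ is \'etale over $E$. So near a smooth point of $D$ there are coordinates $(z,t)$ with $D=\{z=0\}$ and $\phi=t$. Each local component of the covering is $(z,t)\mapsto(z^e,t)$, and i) follows.

Let $\overline X$ and $B$ be the normalisations of $A$ and $E$ in the function field of $X$. Every fibre of $\overline X\to B$ contains a curve which dominates a fibre of $\phi$. At a general point of this curve $\overline X\to A$ is \'etale, so $\overline X\to E$ is smooth there. Hence $B\to E$ is \'etale, and it has degree one if $\pi_1(X)\to\pi_1(E)$ is onto. If $\Pi$ is transitive, the stabiliser of a sheet maps onto $\pi_1(A)$. This proves ii), and iii) is the Riemann--Hurwitz formula.
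\end{proof}

\begin{construction}\label{adm}
Write $\Sing D=\cP\sqcup\cQ$, where $\cQ$ consists of double points. Let $\widehat A$ be the blow-up of $A$ at $\cP$. Take a connected \'etale covering of $A-D$, of degree $N$, such that:
\begin{enumerate}[(a)]
\item the monodromy around each exceptional curve of $\widehat A$ is trivial;
\item at each $q\in\cQ$, the commuting local monodromies $s_q,t_q$ around the two branches of $D$ satisfy $s_q^2=t_q^2=1$.
\end{enumerate}
Let $\pi:X'\to\widehat A$ be its extension to a finite normal covering, and let $X$ be the minimal resolution of $X'$.
\end{construction}

Let $k_i$ be the number of points of $\cP$ on $D_i$. Let $w_i=\frac1N\sum(e-\frac1e)$, where $e$ runs over the lengths of the cycles of the monodromy around $D_i$. For $q\in\cQ$, let $\mu_q$ be the proportion of the sheets moved by both $s_q$ and $t_q$, and let $\alpha_q$ be the proportion of the sheets $x$ with $s_qx=t_qx\neq x$.

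\begin{proposition}\label{inv}
In Construction \ref{adm} the fibres of $\phi_X$ are reduced and nodal, and
$$\frac{K_X^2}{N}=-|\cP|+\sum_ik_iw_i+\frac12\sum_{q\in\cQ}\mu_q,\qquad
\frac{c_2(X)}{N}=|\cP|+\frac14\sum_{q\in\cQ}(\mu_q+3\alpha_q).$$
Any $(-1)$-curve in a fibre maps with degree one onto an exceptional curve of $\widehat A$.
\end{proposition}

\begin{proof}
Let $P$ be the exceptional divisor of $\widehat A$, and let $\widehat D=\bigcup\widehat D_i$ be the strict transform of $D$. By (a), $\pi$ is \'etale outside $\widehat D$. The fibres of $\widehat A\to E$ are reduced, with $|\cP|$ nodes in total. Since $\widehat D_i\to E$ is \'etale, these nodes are not on $\widehat D$, and they give $N|\cP|$ nodes upstairs. Over a smooth point of $\widehat D$ the map $X'\to E$ is smooth, as in Lemma \ref{conn}.

Near $q\in\cQ$ choose linear coordinates with $D=\{uv=0\}$ and $\phi=u+v$. The points of $X'$ over $q$ correspond to the orbits of $\langle s_q,t_q\rangle$, and there are three cases.
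\begin{itemize}
\item One of $s_q,t_q$ acts trivially on the orbit. Then $X'\to E$ is smooth at the point.
\item The orbit has four elements. Then $\xi=\sqrt u$ and $\eta=\sqrt v$ are local coordinates, and $\phi_X=\xi^2+\eta^2$ has one node. There are $N(\mu_q-\alpha_q)/4$ such points.
\item The orbit has two elements, exchanged by both $s_q$ and $t_q$. Then $X'$ is the cone $z^2=uv$. On its resolution, the divisor of $u+v$ is the $(-2)$-curve with multiplicity one, plus two disjoint branches transversal to it. This gives two nodes. There are $N\alpha_q/2$ such points.
\end{itemize}
So the fibres are reduced and nodal, and counting the nodes gives $c_2$.

Since $X'$ has only $A_1$ singularities, $K_X^2=K_{X'}^2$. We have $K_{X'}=\pi^*P+\sum R_i$ with $R_i=\sum(e-1)\Gamma$. Here $\Gamma$ runs over the components of $\pi^{-1}(\widehat D_i)$, with ramification index $e$ and degree $f$ over $\widehat D_i$. The local models show that these components are disjoint for fixed $i$. From $\widehat D_i^2=-k_i$ and $\widehat D_i\cdot P=k_i$ we get $\Gamma^2=-fk_i/e$ and $\Gamma\cdot\pi^*P=fk_i$. Therefore
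$$R_i^2+2R_i\cdot\pi^*P=k_i\sum_\Gamma f\Big(2(e-1)-\frac{(e-1)^2}{e}\Big)=Nk_iw_i .$$
For $i\neq j$, the divisors $R_i$ and $R_j$ meet only at points of the second and third kind, with local intersection numbers $1$ and $1/2$. So $q$ contributes $N\mu_q/4$ to $\sum_{i<j}R_i\cdot R_j$. As $(\pi^*P)^2=-N|\cP|$, the formula for $K_X^2$ follows.

Finally, a rational curve on $X$ is contracted in $A$. So it is either one of the $(-2)$-curves above, or a component of the smooth reduced divisor $\pi^*P$. In the latter case its self-intersection is minus its degree over its image.
\end{proof}

\section{Coverings and semistable fibrations with prescribed slope}

Slopes up to $2$ only need double coverings.

\begin{proposition}\label{low}
For every elliptic curve $E$, the set $\cR(E)$ contains $\mathbb Q\cap[1/2,2]$.
\end{proposition}

\begin{proof}
Let $m,n\geq0$ be integers, not both zero. Choose isogenies $\iota_1:E_1\to E$, of odd degree greater than $2m+2n$, and $\iota_2:E_2\to E$, of degree $2$. On $A=E_1\times E_2$ set $\phi(x,y)=\iota_1(x)+\iota_2(y)$. Its fibres are connected, because the two degrees are coprime.

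Let $M$ and $M'$ be disjoint subsets of $\ker\iota_1$ with $2m$ and $2n$ elements. Take a double covering of $A$ branched along $(M\times E_2)\cup(E_1\times\ker\iota_2)$. If $n>0$, take its fibre product with a double covering branched along $M'\times E_2$. The Galois group is generated by local monodromies, so $\Pi$ is transitive. The singular points of the branch curve all lie in $\ker\phi$.

Apply Construction \ref{adm} with $\cP=\emptyset$. There are $4m$ points with $\mu_q=\alpha_q=1$, and $4n$ points with $\mu_q=1$ and $\alpha_q=0$. By Lemma \ref{conn} and Proposition \ref{inv}, we obtain a semistable fibration with one singular fibre and slope $2(m+n)/(4m+n)$. This takes every rational value in $[1/2,2]$.
\end{proof}

For larger slopes we need two lemmas. The first gives coverings of the line with three branch points and a freely adjustable proportion of even ramification.

\begin{lemma}\label{perm}
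Let $p\equiv1\pmod 3$ be a prime, and let $k$ be an integer with $1\leq k\leq p/6-1$. There are $\sigma_0,\sigma_1,\sigma_\infty\in S_p$ with $\sigma_1\sigma_\infty\sigma_0=1$ such that:
\begin{enumerate}[i)]
\item $\sigma_1^3=1$, while $\sigma_0^3$ and $\sigma_\infty^3$ are involutions, each moving exactly $6k$ points;
\item the group $G=\langle\sigma_0,\sigma_\infty\rangle$ has a perfect transitive subgroup $\Sigma$ which is contained in every nontrivial normal subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta\in\mathbb F_p^*$ have order $3$, and consider the permutations $a(z)=\zeta z$ and $b(z)=\zeta z+1$ of $\mathbb F_p$. Each of $a$, $b$, $ba$ has order $3$ and one fixed point, and $\langle a,b\rangle$ is transitive.

Form the bipartite multigraph whose vertices are the cycles of $a$ and the cycles of $b$, and whose edges are the points of $\mathbb F_p$. Its maximal degree is $3$. By K\"onig's edge colouring theorem it has a matching with at least $p/3$ edges. After discarding the fixed points of $a$ and $b$, we can therefore choose $2k$ points which lie in distinct $3$-cycles of $a$ and in distinct $3$-cycles of $b$. Let $t$ be a product of $k$ disjoint transpositions on these points, and put
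$$\sigma_0=ta,\qquad \sigma_\infty=bt,\qquad\sigma_1=(ba)^{-1}.$$
Multiplication by $t$ merges $k$ pairs of $3$-cycles into $6$-cycles, which gives i). An orbit of $G$ is a union of cycles of $a$ and also a union of cycles of $b$, so $G$ is transitive.

Let $\Sigma$ be the normal subgroup generated by the $p$-cycles of $G$. Since the degree is prime, a nontrivial normal subgroup of $G$ is transitive. So it contains one Sylow $p$-subgroup, hence all of them, hence $\Sigma$. In particular $\Sigma$ is perfect or abelian. If it were abelian it would have order $p$, and $G$ would be a group of affine maps of $\mathbb F_p$ after relabelling. This is impossible, because $\sigma_0^3\neq1$ fixes at least two points.
\end{proof}

The second lemma extracts a root of a divisor without disconnecting the fibres.

\begin{lemma}\label{isog}
Let $\phi:A\to E$ be as in Section 2, with fibre $F$. Let $L$ be a divisor on $A$, and let $\ell$ be a prime not dividing $L\cdot F$. There is an isogeny $\iota:A_1\to A$ of degree $\ell^2$ such that $\phi\circ\iota$ has connected fibres and $\iota^*L$ is divisible by $\ell$ in $\operatorname{Pic}A_1$.
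\end{lemma}

\begin{proof}
View $c_1(L)$ as an alternating form $Q$ on $\Lambda=\pi_1(A)$. Let $e_1,e_2$ be a basis of $\pi_1(F)$. Then $Q(e_1,e_2)=\pm L\cdot F$ is invertible modulo $\ell$. So we can complete $e_1,e_2$ to a basis of $\Lambda$ by vectors $e_3,e_4$ which are orthogonal to $e_1,e_2$ modulo $\ell$. For a suitable integer $x$,
$$Q(e_3+e_1,\,e_4+xe_2)\equiv Q(e_3,e_4)+x\,Q(e_1,e_2)\equiv0\pmod\ell .$$
The lattice $\ell\Lambda+\ZZ(e_3+e_1)+\ZZ(e_4+xe_2)$ has index $\ell^2$ and maps onto $\pi_1(E)$, and $Q$ is divisible by $\ell$ on it. Let $\iota$ be the corresponding isogeny. Then $\iota^*L$ is divisible by $\ell$ in the N\'eron--Severi group, and $\operatorname{Pic}^0A_1$ is divisible.
\end{proof}

We now fix the configuration. Let $T=\{0,c,2c\}\subset E_0$ be the group of fixed points of $\omega$, and let $\rho:E_0\to\PP^1$ be the quotient by $\omega$. Choose the coordinate on $\PP^1$ so that $\rho(ic)=\omega^i$; from here on, indices $i,j$ are taken modulo $3$. Translation by $c$ commutes with $\omega$, so $\rho(x+c)=\omega\rho(x)$. On $A=E_0\times E_0$ let $\phi(x,y)=x+y$, and let $D$ be the union of the nine elliptic curves
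$$V_i=\{x=ic\},\qquad H_i=\{y=ic\},\qquad\Delta_i=\{y=\omega^ix\}.$$
None of them lies in a fibre of $\phi$, and $\Sing D=T\times T$. The five curves $V_i$, $H_i$, $\Delta_0$, $\Delta_1$, $\Delta_2$ pass through $(ic,ic)$. The other six singular points are the double points $V_i\cap H_j$ with $i\neq j$.

The map $\rho\times\rho$ makes $A-D$ an \'etale $(\ZZ/3)^2$-covering of
$$U=\big\{(s,t)\in(\PP^1-\{1,\omega,\omega^2\})^2:\ s\neq t\big\}.$$
On $U$ consider the three cross-ratios $h_i:U\to\PP^1-\{0,1,\infty\}$ given by
\begin{equation}\label{h}
h_i=\frac{(s-\omega^{i+1})(t-\omega^{i-1})}{(s-\omega^{i-1})(t-\omega^{i+1})},\qquad
h_i-1=\frac{(\omega^{i+1}-\omega^{i-1})(s-t)}{(s-\omega^{i-1})(t-\omega^{i+1})}.
\end{equation}
We also regard them as functions on $A-D$. The translation $\tau$ of $A$ by $(c,c)$ preserves $D$, and $h_i\circ\tau=h_{i-1}$.

Let $A'=A/\langle\tau\rangle$. Then $\phi$ induces $\phi':A'\to E_0/T\cong E_0$, and $\phi'$ has connected fibres because $\phi(c,c)$ generates $T$. The image $D'$ of $D$ consists of five elliptic curves $V',H',\Delta_0',\Delta_1',\Delta_2'$ through the origin. Its only other singular points are two double points in $V'\cap H'$. All three singular points lie in $\ker\phi'$.

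\begin{construction}\label{high}
Fix $p$ and $k$ as in Lemma \ref{perm}, and a prime $\ell\geq5$. Let $\gamma:C\to\PP^1$ be the covering of degree $p$ with monodromies $\sigma_0,\sigma_1,\sigma_\infty$ at $0,1,\infty$. Set
$$W=\big\{(z,y_0,y_1,y_2)\in(A-D)\times C^3:\ \gamma(y_i)=h_i(z)\text{ for all }i\big\}.$$
The translation $\tau$ lifts to $W$ as $(z,y_0,y_1,y_2)\mapsto(\tau z,y_2,y_0,y_1)$. The quotient $W'$ is an \'etale covering of $A'-D'$ of degree $p^3$.

The degree of $\phi'$ on $\Delta'_i$ is $|1+\omega^i|^2$, that is, $4,1,1$ for $i=0,1,2$. So the divisor
$$L=(\ell-2)\Delta'_0+\Delta_1'+\Delta_2'$$
has degree $4\ell-6$ on the fibres. Take $\iota:A_1\to A'$ as in Lemma \ref{isog}, and let $D_1=\iota^{-1}D'$. Let $Y\to A_1-D_1$ be a cyclic covering of degree $\ell$ defined by an $\ell$-th root of $\iota^*L$. Our covering of $A_1-D_1$ is the fibre product of $Y$ with the pull-back of $W'$. Its degree is $N=p^3\ell$. We put $\cP=\ker\iota$, and we let $\cQ$ be the set of the remaining $2\ell^2$ singular points of $D_1$.
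\end{construction}

\begin{proposition}\label{highprop}
This covering satisfies the conditions of Construction \ref{adm}. The resulting map $X\to E_0$ is a semistable fibration with exactly one singular fibre. With $\theta=6k/p$,
\begin{align*}
K_X^2&=\tfrac12\,p^3\ell^3\,(6w-2+8\theta-\theta^2-2\theta^3),\\
c_2(X)&=\tfrac12\,p^3\ell^3\,(2+4\theta-5\theta^2+2\theta^3),
\end{align*}
where $1-\ell^{-2}\leq w\leq1$.
\end{proposition}

\begin{proof}
\emph{Transitivity.} Let $\mathcal G\subset G^3$ be the image of $\pi_1(U)$ under the three monodromy representations given by $\gamma$ and the $h_i$. After a change of coordinate on $\PP^1$ we have $h_i=s/t$. So $h_i$ has connected general fibre, and $\mathcal G$ projects onto each factor.

Let $\mathcal G_j$ be the kernel of the $j$-th projection of $\mathcal G$. By \eqref{h}, a small loop around the line $s=\omega^j$ gives an element of $\mathcal G_j$ whose other two components are nontrivial. So for $i\neq j$ the $i$-th projection of $\mathcal G_j$ is a nontrivial normal subgroup of $G$, and it contains $\Sigma$. The group $[\mathcal G_{i-1},\mathcal G_{i+1}]$ lies in the $i$-th factor, and therefore contains the copy of $[\Sigma,\Sigma]=\Sigma$ in that factor. Thus $\Sigma^3\subset\mathcal G$. Being perfect, $\Sigma^3$ lies in every term of the derived series of $\mathcal G$.

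The group $\Pi$ is the same for $(A,D)$, $(A',D')$ and $(A_1,D_1)$, and it contains the second derived subgroup of $\pi_1(U)$. Hence the image of $[\Pi,\Pi]$ in $G^3$ contains $\Sigma^3$. So $[\Pi,\Pi]$ is transitive on the sheets of $W'$, while it acts trivially on those of $Y$. A loop around a component of $\iota^{-1}\Delta_1'$ belongs to $\Pi$ and is transitive on the sheets of $Y$. Therefore $\Pi$ is transitive on all $N$ sheets. In particular the covering is connected.

\emph{Condition} (a). The local monodromies of $W'$ can be computed on $A$. Along the exceptional curve over $(jc,jc)$, the functions $s-\omega^j$, $t-\omega^j$ and $s-t$ vanish to order $3$. By \eqref{h}, each $h_i$ has order $0$ along this curve, and $h_i-1$ has order $3$ if $i=j$ and $0$ otherwise. Since $\sigma_1^3=1$, the monodromy of $W$ around the curve is trivial. The same holds for $Y$, because $\iota^*L$ has multiplicity $\ell$ at each point of $\cP$.

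\emph{Condition} (b). Let $uv=0$ be a local equation of $D$ at a double point. By \eqref{h}, the three functions $h_i$ are, in some order and up to units,
$$(uv)^{\pm3},\qquad u^{\pm3},\qquad v^{\pm3}.$$
So the two local monodromies on the sheets of $W$ have the form $(\delta_1,\delta_2,1)$ and $(\delta_1,1,\delta_3)$. Here each $\delta_r$ is an involution moving a proportion $\theta$ of the $p$ points. The covering $Y$ is unramified near $\cQ$. This proves (b), and gives
$$\mu_q=\theta+(1-\theta)\theta^2,\qquad\alpha_q=\theta(1-\theta)^2 .$$

\emph{The fibration.} Around a curve over $\Delta'_i$, every cycle of the monodromy has length divisible by $\ell$. So every component over an exceptional curve has degree at least $\ell$, and the fibres contain no $(-1)$-curve. Moreover $\Sing D_1\subset\ker(\phi'\circ\iota)$. By Lemma \ref{conn} and Proposition \ref{inv}, $X\to E_0$ is a semistable fibration with exactly one singular fibre.

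\emph{The invariants.} Around a curve over $V'$ or $H'$, the monodromy is an involution moving a proportion $1-(1-\theta)^2$ of the sheets. For such a curve the number $w_i$ of Proposition \ref{inv} is $\frac34(2\theta-\theta^2)$. The curves over $\Delta_0',\Delta_1',\Delta_2'$ all have the same cycle type, and their common value $w$ satisfies $1-\ell^{-2}\leq w\leq1$. Each of the $\ell^2$ points of $\cP$ lies on exactly one curve over each component of $D'$. Hence
$$\frac{K_X^2}{N\ell^2}=-1+3w+\frac32(2\theta-\theta^2)+\mu_q,\qquad
\frac{c_2(X)}{N\ell^2}=1+\frac{\mu_q+3\alpha_q}{2},$$
and these are the stated formulas.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part i) is Proposition \ref{low}. Given $\theta\in[0,1]$, let the primes $p\equiv1\pmod3$ and $\ell$ tend to infinity, and choose $k$ so that $6k/p\to\theta$. The slopes in Proposition \ref{highprop} tend to
$$r(\theta)=\frac{4+8\theta-\theta^2-2\theta^3}{2+4\theta-5\theta^2+2\theta^3}
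=3-\frac{2(1-\theta)^2(1+4\theta)}{2+4\theta-5\theta^2+2\theta^3}.$$
This function is continuous on $[0,1]$, with $r(0)=2$ and $r(1)=3$. So the closure of $\cR(E_0)$ contains $[2,3]$, and with i) this gives ii). Thus every point of $[1/2,3]$ is a limit point, and by Proposition \ref{bounds} there are no others.
\end{proof}

\noindent{\bf Example.} Take $p=13$, $k=1$, $\ell=5$ and, in Lemma \ref{perm},
$$a=(1,3,9)(2,6,5)(4,12,10)(7,8,11),\qquad b=(0,1,4)(2,7,9)(3,10,5)(8,12,11),$$
with $t=(1,2)$. Around a curve over $\Delta'_i$ the monodromy has one cycle of length $5$ and $732$ cycles of length $15$, so $w=1-49/10985$. We get
$$K_X^2=996325,\qquad c_2(X)=408875,\qquad\chi(\mathcal O_X)=117100 .$$
This surface has positive signature, and its slope is about $2.44$.

\begin{remark}
In the limit $\theta=1$, $\ell=\infty$, the ramification over $U\cong M_{0,5}$ is that of the Deligne--Mostow ball quotient with weights $(\frac13,\frac13,\frac13,\frac12,\frac12)$ (see \cite{DM}). This explains the value $r(1)=3$, but it is not used in the proof.
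\end{remark}

\section{Surfaces dominated by a fibration with one singular fibre}

We keep the notation $\rho$, $c$, $V_i$, $H_i$, $\Delta_i$ and $A=E_0\times E_0$ of Section 3, and write
$$M_{0,5}=\{(z,z')\in(\PP^1-\{0,1,\infty\})^2:\ z\neq z'\}.$$
The first step is a known consequence of Belyi's theorem; for results of this kind see \cite{Br}.

\begin{lemma}\label{m05}
A smooth projective surface $S$ over $\Qb$ which is not of general type is dominated by a connected finite \'etale covering of $M_{0,5}$.
\end{lemma}

\begin{proof}
By the classification of surfaces, $S$ is dominated by a product of curves or by a surface fibred in curves of genus one. For K3 surfaces this is the theorem of Bogomolov and Mumford \cite[Ch.~13]{Hu}. By specialisation we may assume that everything is defined over $\Qb$. After a base change, a surface fibred in curves of genus one is birational to a product, or to $v^2=z(z-1)(z-\lambda(b))$ for a nonconstant function $\lambda$ on the base.

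In all cases $S$ is dominated by a covering of $\PP^1\times\PP^1$ which is \'etale over $\{z,z'\notin J,\ z\neq z'\}$, for some finite set $J\subset\PP^1(\Qb)$. By \cite{Be} there is $\psi:\PP^1\to\PP^1$, branched only over $\{0,1,\infty\}$, with $\psi(J)\subset\{0,1,\infty\}$. Compose the covering with $\psi\times\psi$.
\end{proof}

\begin{proposition}\label{domprop}
Every connected finite \'etale covering $Z$ of $M_{0,5}$ is dominated by a non-isotrivial fibration $X\to E_0$ with exactly one singular fibre.
\end{proposition}

\begin{proof}
In $S_7$ we have
$$\big[(1,2,3)(4,5,6)\big]\cdot\big[(2,1,6)(5,4,7)\big]=(1,4,7,6,3),$$
and these permutations generate a transitive group. By Riemann--Hurwitz they define a map $\beta:\PP^1\to\PP^1$ of degree $7$, branched over $1,\omega,\omega^2$ with types $(5,1,1)$, $(3,3,1)$, $(3,3,1)$. Normalise it so that $\beta^{-1}(1)=\{0,1,\infty\}$. Let $C$ be the normalised fibre product of $\beta$ and $\rho$. It is irreducible, since $7$ and $3$ are coprime. The map $f:C\to E_0$ has degree $7$ and is branched exactly over $0$. Being ramified and of prime degree, it is surjective on fundamental groups.

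Let $\mathcal E=\ZZ[\omega]\rtimes\langle\omega\rangle$ be the deck group of $\mathbb C\to E_0\to\PP^1$. Put $J=\beta^{-1}\{1,\omega,\omega^2\}$ and $U_1=M_{0,5}\cap(\PP^1-J)^2$. By the previous paragraph, $\beta$ induces a surjection $\pi_1(\PP^1-J)\to\mathcal E$. So we have a surjection $\pi_1(U_1)\to\mathcal E^2$.

Let $\mathcal N$ be the kernel of $\pi_1(U_1)\to\pi_1(M_{0,5})$. The map $\beta$ has an unramified point over each of $\omega$ and $\omega^2$, and the loops around the corresponding vertical and horizontal lines lie in $\mathcal N$. The loops around $\omega$ and $\omega^2$ normally generate $\mathcal E$. Hence $\mathcal N$ maps onto $\mathcal E^2$, and so does the larger group $\pi_1(Z|_{U_1})$. It follows that the pull-back of $Z|_{U_1}$ to $C\times C$ is connected, and that its fundamental group maps onto $\ZZ[\omega]^2=\pi_1(A)$. Let $X$ be the minimal resolution of the normalisation of $A$ in the function field of this pull-back.

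The map $X\to A$ factors through $f\times f$. It is ramified along $V_0$ and $H_0$, and it is \'etale outside
$$D=V_0\cup H_0\cup\Delta_0\cup\Delta_1\cup\Delta_2 .$$
The singular points of $D$ are the three points $(ic,ic)$. The homomorphism $\phi(x,y)=x+2y$ vanishes at all of them, has connected fibres, and is nonconstant on each component of $D$. By Lemma \ref{conn}, $\phi_X$ is a fibration, smooth over $E_0-\{0\}$.

Its general fibre, over $t\in E_0$, maps to $E_0$ by the coordinate $y$. The branch points of this map include $0$ and the solutions of $2y=t$. So $t$ is twice the difference of two branch points. A fixed curve has only countably many nonconstant maps to $E_0$ up to translation, so it can be the fibre for only countably many $t$. Thus $\phi_X$ is not isotrivial, and the fibre over $0$ is singular by \cite[Th\'eor\`eme 4]{Sz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
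The first assertion follows from Lemma \ref{m05} and Proposition \ref{domprop}. For the second, choose $n$ such that the singular fibre has semistable reduction after a local base change of order $n$. Let $B\to E_0$ be obtained by extracting the $n$-th root of a rational function with a simple zero at $0$. There is a single point of $B$ over $0$. The relatively minimal model of $X\times_{E_0}B$ is semistable, and it is smooth over the complement of that point.
\end{proof}

\begin{remark}\label{open}
We do not know whether $3$ itself belongs to some $\cR(E)$, nor whether slopes greater than $2$ occur over a very general $E$. In Theorem \ref{dom} we do not obtain semistability and an elliptic base at the same time. Surfaces of general type are reached only when they are dominated by an \'etale covering of $M_{0,5}$.
\end{remark}

\end{document}
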